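\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[Large deviations for the log-gamma polymer]{A short proof of the large deviation principle for the log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
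\subjclass[2020]{Primary 60K37; secondary 60K35, 60F10}
\keywords{Directed polymer, log-gamma weights, large deviations, Lyapunov exponents}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large deviation principle of Georgiou and Sepp\"al\"ainen for the free energy of the log-gamma polymer. The exponential growth rate of every real moment of the partition function is computed directly, and the G\"artner--Ellis theorem then applies. The main step is an interpolation inequality in the boundary parameter. It shows that the upper bound given by the Rains--EJS identity is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The log-gamma polymer, introduced in \cite{S12}, is a model of up-right lattice paths in a random environment. Fix $\mu>0$ and attach to the sites $\xvec\in\bZ_+^2$ i.i.d.\ weights $Y_\xvec$ whose reciprocals have the Gamma$(\mu)$ distribution. For $\uvec\le\vvec$ the \emph{point-to-point partition function} is
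\begin{equation}\label{eq:Z}
Z_{\uvec,\vvec}=\sum_{\xvec_\centerdot}\ \prod_{k=1}^{|\vvec-\uvec|_1}Y_{\xvec_k},
\end{equation}
where the sum runs over the paths from $\xvec_0=\uvec$ to $\vvec$ with steps $(1,0)$ and $(0,1)$. The weight of the starting point is left out. We write $Z_{m,n}=Z_{(0,0),(m,n)}$. Throughout the paper a direction $(s,t)\in(0,\infty)^2$ is fixed, and
\[
\cZ_N=Z_{\fl{Ns},\fl{Nt}}.
\]

Georgiou and Sepp\"al\"ainen \cite[Theorem 2.2]{GS} proved a large deviation principle (LDP) for $N^{-1}\log \cZ_N$ with an explicit rate function. From it they derived the limiting logarithmic moment generating function (l.m.g.f.)
\begin{equation}\label{eq:Lambda}
\Lambda_{s,t}(\xi)=\lim_{N\to\infty}N^{-1}\log\bE\bigl[\cZ_N^{\,\xi}\bigr],\qquad \xi\in\bR,
\end{equation}
and they remarked that they had no direct way of computing it \cite[Remark 2.7]{GS}. This paper computes \eqref{eq:Lambda} directly and obtains their theorem in full as a consequence.

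The idea is as follows. When the weights on the two axes are given suitable larger distributions, the $\xi$th moment of the partition function is known exactly. There is a one-parameter family of such distributions, and the best one gives an upper bound on $\Lambda_{s,t}(\xi)$. To see that this bound is attained, we bound the best boundary model by a weighted geometric mean. The i.i.d.\ model enters the mean with a small weight $\kappa$, and a perturbed boundary model enters with weight $1-\kappa$. The perturbation has size $O(\kappa)$, and because it is made at a minimum it changes the growth rate by only $O(\kappa^2)$. Hence the growth rate of the i.i.d.\ model is within $O(\kappa)$ of the upper bound.

The same argument at $\xi=0$ identifies the limiting free energy. Negative moments are handled by averaging over disjoint corridors. Apart from textbook inequalities and properties of the gamma distribution and the gamma function, the only result we quote is the G\"artner--Ellis theorem.

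\medskip
\textit{Earlier literature.}
The proof in \cite{GS} follows a scheme from \cite{S98}. It first constructs the right tail rate function by superadditivity and proves its continuity up to the boundary of the quadrant. Coarse graining of the stationary polymer then gives an equation for this function in terms of infimal convolutions, and the equation is solved by Legendre transforms in two different variables. The scheme was later used for the O'Connell--Yor polymer \cite{J15}, for inhomogeneous corner growth models \cite{EJ} and for Brownian directed percolation \cite{J19}. Janjigian \cite{J15} also concludes with the G\"artner--Ellis theorem, but he reaches the l.m.g.f.\ through the right tail rate function. Our interpolation inequality can be viewed as a finite-volume replacement for the convex duality in these papers. It does not require any limit to be constructed in advance.

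The exact moment formula is known as the Rains--EJS identity. It was found by Rains \cite{R} for last-passage percolation and given a change of measure proof by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The resulting upper bound on the l.m.g.f.\ and the picture of the rate function as an area both appear in \cite{EJS} for exponential last-passage percolation. Polymer versions of the identity are due to Landon and Sosoe \cite{LS} and Xie \cite{X}, who used them for moderate deviations. The identity rests on the Burke property of \cite{S12}. We include the known proofs of both.

Disjoint corridors are a classical tool for superexponential tail bounds. They go back at least to Kesten \cite{K}, are used in \cite[Lemma 4.2]{GS}, and are combined with averaging in \cite{GH}. Lemma \ref{lem:neg} is a version of this argument for moments. The left tail at normalization $N^2$ is outside the scope of both \cite{GS} and this paper; see \cite{CM} for a conjectured rate function.

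What is new here, as far as we know, is Proposition \ref{prop:interp} and its use for the matching lower bound in Lemma \ref{lem:pos}.

\medskip
\textit{Notation.}
$\bN=\{1,2,\dots\}$ and $\bZ_+=\{0,1,\dots\}$. Vectors are ordered coordinatewise, and $|\cdot|_1$ is the $\ell^1$ norm. The digamma function $\Psi_0=\Gamma'/\Gamma$ is strictly concave on $(0,\infty)$, with $\Psi_0(0+)=-\infty$ and $\Psi_1=\Psi_0'>0$.

A random variable $X$ \emph{has parameter $\alpha>0$} if $X^{-1}\sim\mathrm{Gamma}(\alpha)$, that is, if $X$ has density $\Gamma(\alpha)^{-1}x^{-\alpha-1}e^{-1/x}$ on $(0,\infty)$. In that case
\begin{equation}\label{eq:M}
M_\alpha(\xi)=\log\bE[X^\xi]=
\begin{cases}\log\Gamma(\alpha-\xi)-\log\Gamma(\alpha),&\xi<\alpha,\\ \infty,&\xi\ge\alpha.\end{cases}
\end{equation}

For any positive random variable $X$ put
\[
\av{X}_\xi=\xi^{-1}\log\bE[X^\xi]\quad(\xi\ne0),\qquad \av{X}_0=\bE[\log X].
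\]
This quantity is additive over independent factors, and it is nondecreasing both in $X$ and in $\xi$. If it is finite for all $\xi$ near $0$, then it is continuous at $\xi=0$. It is finite for a partition function whose weights all have parameters larger than $\xi$. For a single weight $X$ with parameter $\alpha>\max(\xi,0)$ we write
\begin{equation}\label{eq:g}
g_\xi(\alpha)=\av{X}_\xi=-\int_0^1\Psi_0(\alpha-u\xi)\,du .
\end{equation}
If $\xi\ge0$, then $g_\xi$ is smooth on $(\xi,\infty)$, $g_\xi'<0$, and $g_\xi(\alpha)\to\infty$ as $\alpha\searrow\xi$.

\section{Large deviations for the log-gamma model}\label{sec:results}

\subsection{The model with i.i.d.\ weights}
Define
\begin{equation}\label{eq:h}
h(z)=-s\Psi_0(z)-t\Psi_0(\mu-z)\quad(0<z<\mu),\qquad p(s,t)=\min_{0<z<\mu}h(z),
\end{equation}
and
\begin{equation}\label{eq:I}
I_{s,t}(r)=
\begin{cases}
\displaystyle\sup_{\xi\in[0,\mu)}\Bigl\{r\xi-\inf_{\theta\in(\xi,\mu)}\bigl(tM_\theta(\xi)-sM_{\mu-\theta}(-\xi)\bigr)\Bigr\},& r\ge p(s,t),\\[2mm]
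\infty,& r<p(s,t).
\end{cases}
\end{equation}
Parts (a)--(c) of the next theorem make up Theorem 2.2 of \cite{GS}. Part (d), first proved in \cite{S12}, confirms that the constant $p(s,t)$ in \eqref{eq:h} is the limiting free energy.

\begin{theorem}\label{thm:ldp}
Let $\mu,s,t\in(0,\infty)$.
\begin{enumerate}
\item[(a)] For every closed $F\subset\bR$ and every open $G\subset\bR$,
\begin{align*}
\limsup_{N\to\infty}N^{-1}\log\bP\{N^{-1}\log\cZ_N\in F\}&\le-\inf_{r\in F}I_{s,t}(r),\\
\liminf_{N\to\infty}N^{-1}\log\bP\{N^{-1}\log\cZ_N\in G\}&\ge-\inf_{r\in G}I_{s,t}(r).
\end{align*}
\item[(b)] The restriction of $I_{s,t}$ to $[p(s,t),\infty)$ is finite, continuous, convex and strictly increasing. The only zero of $I_{s,t}$ is $p(s,t)$.
\item[(c)] For every $r\in\bR$,
\[
-\lim_{N\to\infty}N^{-1}\log\bP\{\log\cZ_N\ge Nr\}=
\begin{cases}0,&r\le p(s,t),\\ I_{s,t}(r),&r\ge p(s,t).\end{cases}
\]
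\item[(d)] $N^{-1}\log\cZ_N\to p(s,t)$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also shows that for $r\ge p(s,t)$ the rate is the area between the graph of $h$ and the level $r$:
\[
I_{s,t}(r)=\int_0^\mu\bigl(r-h(z)\bigr)^+\,dz .
\]
This is the formula of \cite[Remark 2.3]{GS} in integral form.
\end{remark}

We deduce Theorem \ref{thm:ldp} from the following result, which in \cite{GS} is Corollary 2.5.

\begin{theorem}\label{thm:lmgf}
Let $\mu,s,t\in(0,\infty)$. The limit \eqref{eq:Lambda} exists for every $\xi\in\bR$, and
\begin{equation}\label{eq:lmgf}
\Lambda_{s,t}(\xi)=
\begin{cases}
p(s,t)\,\xi,&\xi<0,\\[1mm]
\displaystyle\inf_{\theta\in(\xi,\mu)}\bigl\{tM_\theta(\xi)-sM_{\mu-\theta}(-\xi)\bigr\},&0\le\xi<\mu,\\[1mm]
\infty,&\xi\ge\mu.
\end{cases}
\end{equation}
\end{theorem}

\subsection{The model with boundary weights}
For $a,b>0$ define $Z^{a,b}_{m,n}$ in the same way as $Z_{m,n}$, but with the following independent weights. For $i,j\in\bN$, the weight $Y_{i,0}$ has parameter $a$, the weight $Y_{0,j}$ has parameter $b$, and the bulk weight $Y_{i,j}$ has parameter $\mu$. The i.i.d.\ model is the case $a=b=\mu$.

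Given $\xi\in[0,\mu)$, call the pair $(a,b)$ \emph{$\xi$-admissible} if
\[
a,b\in(\xi,\mu)\qquad\text{and}\qquad a+b=\mu+\xi .
\]
The $0$-admissible pairs give the stationary polymers of \cite{S12}. For $\xi>0$ the next statement is the Rains--EJS identity.

\begin{proposition}\label{prop:exact}
Let $0\le\xi<\mu$ and let $(a,b)$ be $\xi$-admissible. Then for $m,n\in\bN$,
\begin{equation}\label{eq:exact}
\av{Z^{a,b}_{m,n}}_\xi=m\,g_\xi(a)+n\,g_\xi(b).
\end{equation}
If $\xi=0$, then also $\Var(\log Z^{a,b}_{m,n})\le 2m\Psi_1(a)+2n\Psi_1(b)$.
\end{proposition}

The second statement is the interpolation inequality. Three of its four partition functions are covered by \eqref{eq:exact}, so it amounts to an explicit lower bound for the i.i.d.\ model.

\begin{proposition}\label{prop:interp}
Let $0\le\xi<\mu$ and $0<\kappa<1$. Let $(a,b)$, $(a',b')$ and $(a'',b'')$ be $\xi$-admissible pairs such that
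\begin{equation}\label{eq:mix}
g_\xi(a)=\kappa g_\xi(\mu)+(1-\kappa)g_\xi(a'),\qquad
g_\xi(b)=\kappa g_\xi(\mu)+(1-\kappa)g_\xi(b'').
\end{equation}
Then there is a finite constant $C$, independent of $m,n\in\bN$, such that
\begin{equation}\label{eq:interp}
\av{Z^{a,b}_{m,n}}_\xi\le\kappa\av{Z_{m,n}}_\xi
+(1-\kappa)\max\bigl\{\av{Z^{a',b'}_{m,n}}_\xi,\ \av{Z^{a'',b''}_{m,n}}_\xi\bigr\}+C\sqrt{m+n}.
\end{equation}
\end{proposition}

\section{Proofs for the model with boundary weights}\label{sec:boundary}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
We follow \cite{S12} for $\xi=0$ and \cite{EJS,LS} for $\xi>0$. Introduce the ratios
\[
U_{i,j}=Z^{a,b}_{i,j}/Z^{a,b}_{i-1,j},\qquad V_{i,j}=Z^{a,b}_{i,j}/Z^{a,b}_{i,j-1}.
\]
On the axes $U_{i,0}=Y_{i,0}$ and $V_{0,j}=Y_{0,j}$, and
\begin{equation}\label{eq:SE}
Z^{a,b}_{m,n}=\prod_{i=1}^mY_{i,0}\cdot\prod_{j=1}^nV_{m,j}.
\end{equation}

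\emph{The case $\xi=0$.} Here $a+b=\mu$. For $i,j\in\bN$ write $U=U_{i,j-1}$ and $V=V_{i-1,j}$. The recursion $Z^{a,b}_{i,j}=Y_{i,j}(Z^{a,b}_{i-1,j}+Z^{a,b}_{i,j-1})$ gives
\begin{equation}\label{eq:flip}
\bigl(U_{i,j}^{-1},V_{i,j}^{-1}\bigr)=Y_{i,j}^{-1}\cdot\frac{(U^{-1},V^{-1})}{U^{-1}+V^{-1}}.
\end{equation}
Suppose that $U$, $V$, $Y_{i,j}$ are independent with parameters $a$, $b$, $\mu$. Then $U^{-1}+V^{-1}$ is Gamma$(\mu)$ and is independent of the fraction in \eqref{eq:flip}. The same is true of $Y_{i,j}^{-1}$. Hence $(U_{i,j},V_{i,j})$ has the same law as $(U,V)$.

We claim that for each $i\in\bZ_+$ the variables $V_{i,1},\dots,V_{i,n}$ are i.i.d.\ with parameter $b$. This holds for $i=0$. Assume it for $i-1$, and for $0\le j\le n$ consider the list
\[
V_{i,1},\dots,V_{i,j},\ U_{i,j},\ V_{i-1,j+1},\dots,V_{i-1,n}.
\]
For $j=0$ its entries are independent, the $U$ has parameter $a$, and the $V$'s have parameter $b$. Passing from $j-1$ to $j$ changes two entries by the rule \eqref{eq:flip}, using a weight $Y_{i,j}$ that is independent of the current list. So the property persists up to $j=n$, and the claim follows.

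By \eqref{eq:SE}, $\log Z^{a,b}_{m,n}$ is now the sum of two i.i.d.\ sums. Their means are $mg_0(a)$ and $ng_0(b)$, and their variances are $m\Psi_1(a)$ and $n\Psi_1(b)$. This gives \eqref{eq:exact} and the variance bound.

\emph{The case $\xi>0$.} Multiplying the density with parameter $a$ by $x^\xi$ gives $e^{\xi g_\xi(a)}$ times the density with parameter $a-\xi$. Raise \eqref{eq:SE} to the power $\xi$ and absorb the factors $Y_{i,0}^\xi$ into the densities in this way. With superscripts on $\bE$ showing the boundary parameters, we get
\[
\bE\bigl[(Z^{a,b}_{m,n})^\xi\bigr]=e^{m\xi g_\xi(a)}\;\bE^{a-\xi,\,b}\Bigl[\prod_{j=1}^nV_{m,j}^\xi\Bigr]
=e^{m\xi g_\xi(a)+n\xi g_\xi(b)}.
\]
The last equality is the claim above, which applies because $(a-\xi)+b=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interp}]
Abbreviate $Z=Z_{m,n}$, $Z'=Z^{a',b'}_{m,n}$ and $Z''=Z^{a'',b''}_{m,n}$. Construct these and $Z^{a,b}_{m,n}$ with common bulk weights and independent weights on the axes.

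For $\alpha\in\{a,a',\mu\}$ and $1\le k\le m$, let $H^\alpha_k$ be the total weight of the paths that leave the horizontal axis at $(k,0)$, in the model where this axis has parameter $\alpha$. Then
\[
H^\alpha_k=P^\alpha_k\,T_k,\qquad T_k=Y_{k,1}Z_{(k,1),(m,n)},
\]
where $P_k^\alpha$ is the product of the first $k$ weights on the axis. The factor $T_k$ is independent of $P^\alpha_k$ and is the same for all $\alpha$. Define $\widetilde H^\beta_l$, for $\beta\in\{b,b'',\mu\}$ and $1\le l\le n$, in the same way for the vertical axis. Every path leaves the axes at exactly one point, so
\begin{equation}\label{eq:max}
Z^{a,b}_{m,n}\le(m+n)\max_{k,l}\bigl\{H^a_k,\widetilde H^b_l\bigr\}
\end{equation}
and
\begin{equation}\label{eq:parts}
H^\mu_k\le Z,\qquad H^{a'}_k\le Z',\qquad \widetilde H^\mu_l\le Z,\qquad \widetilde H^{b''}_l\le Z''.
\end{equation}

\emph{The case $\xi>0$.} By independence $\av{H^\alpha_k}_\xi=kg_\xi(\alpha)+\av{T_k}_\xi$, which is an affine function of $g_\xi(\alpha)$. Therefore \eqref{eq:mix} and \eqref{eq:parts} give
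\[
\av{H^a_k}_\xi=\kappa\av{H^\mu_k}_\xi+(1-\kappa)\av{H^{a'}_k}_\xi\le\kappa\av{Z}_\xi+(1-\kappa)\av{Z'}_\xi .
\]
In the same way $\av{\widetilde H^b_l}_\xi\le\kappa\av{Z}_\xi+(1-\kappa)\av{Z''}_\xi$. Raise \eqref{eq:max} to the power $\xi$, bound the maximum by the sum of its $m+n$ terms, and take expectations. This proves \eqref{eq:interp} with the error term $(1+\xi^{-1})\log(m+n)$.

\emph{The case $\xi=0$.} We interpolate before taking expectations. Put
\[
S_k=\log P^a_k-\kappa\log P^\mu_k-(1-\kappa)\log P^{a'}_k .
\]
This is a random walk whose steps have finite variance and, by \eqref{eq:mix}, mean zero. By \eqref{eq:parts},
\[
\log H^a_k=\kappa\log H^\mu_k+(1-\kappa)\log H^{a'}_k+S_k\le\kappa\log Z+(1-\kappa)\log Z'+S_k .
\]
The same bound holds for $\log\widetilde H^b_l$, with $Z''$ in place of $Z'$ and another such walk $\widetilde S_l$. From \eqref{eq:max},
\begin{align*}
\log Z^{a,b}_{m,n}\le{}&\kappa\log Z+(1-\kappa)\max\{\log Z',\log Z''\}\\
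&+\max_{k\le m}|S_k|+\max_{l\le n}|\widetilde S_l|+\log(m+n).
\end{align*}
Now take expectations. The second line contributes $O(\sqrt{m+n})$ by Doob's $L^2$ inequality. In the first line,
\[
\bE\max\{\log Z',\log Z''\}\le\max\{\av{Z'}_0,\av{Z''}_0\}+\sqrt{\Var(\log Z')}+\sqrt{\Var(\log Z'')},
\]
and both variances are $O(m+n)$ by Proposition \ref{prop:exact}.
\end{proof}

\section{Proofs for the i.i.d.\ model}\label{sec:iid}

In this section $p=p(s,t)$ and $(m,n)=(\fl{Ns},\fl{Nt})$. For $0\le\xi<\mu$ define
\[
L_\xi(a)=s\,g_\xi(a)+t\,g_\xi(\mu+\xi-a),\qquad a\in(\xi,\mu).
\]
This function is smooth and tends to $\infty$ at both ends of the interval, so it attains its minimum. Note that $L_0=h$. Substituting $\theta=\mu+\xi-a$ and using \eqref{eq:M} gives
\begin{equation}\label{eq:forms}
tM_\theta(\xi)-sM_{\mu-\theta}(-\xi)=\xi L_\xi(a)=\int_{a-\xi}^ah(z)\,dz .
\end{equation}

We first treat the nonnegative moments.

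\begin{lemma}\label{lem:pos}
For $0\le\xi<\mu$, $\ \lim_{N\to\infty}N^{-1}\av{\cZ_N}_\xi=\min L_\xi$. In particular, $N^{-1}\av{\cZ_N}_0\to p$.
\end{lemma}

\begin{proof}
Drop the subscript from $g_\xi$ and $L_\xi$. Let $a$ minimize $L$, and put $b=\mu+\xi-a$.

Since $a,b<\mu$, weights with parameter $a$ or $b$ are stochastically larger than weights with parameter $\mu$. Hence $\av{\cZ_N}_\xi\le\av{Z^{a,b}_{m,n}}_\xi$, and \eqref{eq:exact} gives $\limsup N^{-1}\av{\cZ_N}_\xi\le L(a)$.

For the lower bound let $0<\kappa<1$. The equations \eqref{eq:mix} can be written as
\[
g(a')=g(a)+\frac{\kappa}{1-\kappa}\bigl(g(a)-g(\mu)\bigr),\qquad
g(b'')=g(b)+\frac{\kappa}{1-\kappa}\bigl(g(b)-g(\mu)\bigr).
\]
Since $g$ decreases strictly and continuously from $g(\xi+)=\infty$, they have unique solutions $a'\in(\xi,a)$ and $b''\in(\xi,b)$. Complete these to $\xi$-admissible pairs $(a',b')$ and $(a'',b'')$.

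Because $g'<0$, both $a'-a$ and $a''-a=b-b''$ are $O(\kappa)$ as $\kappa\to0$. Because $L'(a)=0$, it follows that
\[
\max\{L(a'),L(a'')\}=L(a)+O(\kappa^2).
\]
Insert \eqref{eq:exact} into \eqref{eq:interp}, divide by $N$, and let $N\to\infty$ with $\kappa$ fixed:
\[
L(a)\le\kappa\liminf_{N\to\infty}N^{-1}\av{\cZ_N}_\xi+(1-\kappa)\bigl(L(a)+O(\kappa^2)\bigr).
\]
Thus the lower limit is at least $L(a)-O(\kappa)$. Let $\kappa\to0$.
\end{proof}

The next lemma shows that the negative moments grow at the typical rate.

\begin{lemma}\label{lem:neg}
For $\xi<0$, $\ \lim_{N\to\infty}N^{-1}\av{\cZ_N}_\xi=p$.
\end{lemma}

\begin{proof}
The upper bound follows from $\av{\cZ_N}_\xi\le\av{\cZ_N}_0$ and Lemma \ref{lem:pos}.

For the lower bound fix $K,R\in\bN$, with $R$ large enough that $\xvec=(x_1,x_2)=(\fl{Rs},\fl{Rt})\ge(1,1)$. Put $d=x_1+x_2$. For large $N$ let $q=\fl{N/R}-Kd\ge1$ and
\[
\vvec_{i,k}=\bigl(id,(K-i)d\bigr)+k\xvec,\qquad 1\le i\le K,\quad 0\le k\le q .
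\]
These points satisfy $(0,0)\le\vvec_{i,k}\le(Kd+q)\xvec\le(m,n)$. The $i$th corridor consists of the blocks
\[
B_{i,k}=Z_{\vvec_{i,k-1},\vvec_{i,k}},\qquad 1\le k\le q .
\]
A site $\yvec$ whose weight appears in $B_{i,k}$ satisfies
\[
(K+k-1)d<|\yvec|_1\le(K+k)d\qquad\text{and}\qquad 0\le y_1-id-(k-1)x_1\le x_1<d .
\]
The first condition determines $k$, and the second then determines $i$. Hence the $Kq$ blocks are independent copies of $\cZ_R$.

For each $i$ fix a path from $(0,0)$ to $\vvec_{i,0}$ and a path from $\vvec_{i,q}$ to $(m,n)$. Let $W_i$ be the product of the $D=m+n-qd$ weights on these two paths, their starting points excluded. These weights sit at sites with $|\yvec|_1\le Kd$ or $|\yvec|_1>(K+q)d$, so $(W_1,\dots,W_K)$ is independent of the blocks.

For every $i$ we have $\cZ_N\ge W_i\prod_kB_{i,k}$. Raise this to the negative power $\xi/K$, multiply over $i$, and apply the arithmetic--geometric mean inequality to the $W_i^\xi$:
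\[
\cZ_N^{\,\xi}\le\Bigl(\frac1K\sum_{i=1}^KW_i^\xi\Bigr)\prod_{i=1}^K\prod_{k=1}^qB_{i,k}^{\xi/K}.
\]
Take expectations and logarithms, and divide by $\xi<0$. The result is
\[
\av{\cZ_N}_\xi\ge D\,g_\xi(\mu)+q\,\av{\cZ_R}_{\xi/K}.
\]
As $N\to\infty$, we have $q/N\to1/R$ and $D/N\to s+t-d/R\in[0,2/R]$. Therefore
\[
\liminf_{N\to\infty}N^{-1}\av{\cZ_N}_\xi\ge R^{-1}\av{\cZ_R}_{\xi/K}-2R^{-1}|g_\xi(\mu)| .
\]
Let $K\to\infty$, so that $\av{\cZ_R}_{\xi/K}\to\av{\cZ_R}_0$. Then let $R\to\infty$ and use Lemma \ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lmgf}]
For $\xi<0$ use Lemma \ref{lem:neg}. For $0\le\xi<\mu$ use Lemma \ref{lem:pos} and \eqref{eq:forms}. For $\xi\ge\mu$ and $m+n\ge1$, the weight of a single path already has infinite $\xi$th moment, by \eqref{eq:M}.
\end{proof}

It remains to apply the G\"artner--Ellis theorem. We need the following special case of \cite[Theorem 2.3.6(c)]{DZ}.

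\medskip
\noindent\emph{Let $X_N$ be real random variables such that $\Lambda(\xi)=\lim N^{-1}\log\bE e^{\xi X_N}$ exists for all $\xi\in\bR$. Suppose that for some $\mu>0$ the function $\Lambda$ is finite and differentiable on $(-\infty,\mu)$ and equals $\infty$ on $[\mu,\infty)$. Suppose also that $\Lambda(\xi)$ and $\Lambda'(\xi)$ both tend to $\infty$ as $\xi\nearrow\mu$. Then $X_N/N$ satisfies the LDP with normalization $N$ and rate function $\Lambda^*(r)=\sup_{\xi\in\bR}\{r\xi-\Lambda(\xi)\}$.}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Write $\Lambda=\Lambda_{s,t}$. The function $h$ is strictly convex and tends to $\infty$ at $0$ and at $\mu$. So for $r\ge p$ the set $\{h\le r\}$ is a compact interval, and its length is a continuous increasing bijection from $[p,\infty)$ onto $[0,\mu)$. Let $\rho:[0,\mu)\to[p,\infty)$ be the inverse bijection, and extend it continuously by $\rho(\xi)=p$ for $\xi<0$. Put
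\[
\cA(r)=\int_0^\mu\bigl(r-h(z)\bigr)^+dz,\qquad r\ge p .
\]

We claim that
\begin{equation}\label{eq:young}
r\xi-\Lambda(\xi)\le\cA(r)\quad\text{for all $\xi<\mu$ and $r\ge p$, with equality if $r=\rho(\xi)$.}
\end{equation}
For $\xi<0$ the left side is $(r-p)\xi\le0$, and both sides vanish at $r=p$. For $0\le\xi<\mu$, by \eqref{eq:lmgf} and \eqref{eq:forms}, the left side is the supremum of $\int_\Delta(r-h)$ over compact intervals $\Delta\subset(0,\mu)$ of length $\xi$. Each such integral is at most $\cA(r)$. When $r=\rho(\xi)$, the interval $\Delta=\{h\le r\}$ attains this bound. This proves \eqref{eq:young}.

Apply \eqref{eq:young} at two points $\xi,\eta<\mu$, first with $r=\rho(\xi)$ and then with $r=\rho(\eta)$:
\[
\rho(\xi)(\eta-\xi)\le\Lambda(\eta)-\Lambda(\xi)\le\rho(\eta)(\eta-\xi).
\]
Since $\rho$ is continuous, $\Lambda'=\rho$ on $(-\infty,\mu)$. As $\xi\nearrow\mu$ we have $\rho(\xi)\to\infty$, and
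\[
\Lambda(\xi)=\int_{\{h\le\rho(\xi)\}}h\ \longrightarrow\ \int_0^\mu h=\infty
\]
because $\log\Gamma(0+)=\infty$. The G\"artner--Ellis theorem therefore gives the LDP for $N^{-1}\log\cZ_N$ with rate function $\Lambda^*$.

If $r<p$, letting $\xi\to-\infty$ shows that $\Lambda^*(r)=\infty$. If $r\ge p$, then \eqref{eq:young} shows that $\Lambda^*(r)=\cA(r)$, and that the supremum defining $\Lambda^*(r)$ is attained at some $\xi\in[0,\mu)$. Comparing \eqref{eq:lmgf} with \eqref{eq:I} gives $\Lambda^*=I_{s,t}$, which proves (a).

From its definition, $\cA$ is finite, continuous, convex and strictly increasing, and $\cA(p)=0$. This is (b).

By (b), the infima of $I_{s,t}$ over $[r,\infty)$ and over $(r,\infty)$ both equal $I_{s,t}(\max\{r,p\})$. So (c) follows from (a).

Finally, by (a) and (b), the probabilities $\bP\{|N^{-1}\log\cZ_N-p|\ge\varepsilon\}$ decay exponentially in $N$ for each $\varepsilon>0$. The Borel--Cantelli lemma gives (d).
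\end{proof}

\end{document}
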